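\documentclass{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dM}{\,dM(x)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title[An elementary count of simple lattices]{An elementary count of simple lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazarovich, Levcovitz and Margolis proved that the BMW groups of degree $(m,n)$ form $(mn)^{\Theta(mn)}$ commensurability classes, and that so do those with a simple subgroup of index $4$. We give an elementary proof. It uses no normal subgroup theorem, no superrigidity theorem and no computer-found example. Both simplicity and rigidity are derived from one short lemma about a random walk.
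\end{abstract}

\maketitle

\section{Introduction}

Write $T_n$ for the $n$-regular tree. A subgroup of $\Aut(T_m)\times\Aut(T_n)$ is called a \emph{BMW group of degree $(m,n)$} if its action on the vertices of $T_m\times T_n$ is free and transitive. These groups can fail to be residually finite, by work of Wise \cite{Wise}, and can be virtually simple, by work of Burger--Mozes \cite{BM2}. We refer to \cite{Caprace} for a survey.

\subsection*{Counting BMW groups}
Two groups are \emph{commensurable} if a finite-index subgroup of one is isomorphic to a finite-index subgroup of the other. Let $c(m,n)$ be the number of commensurability classes of BMW groups of degree $(m,n)$. Let $c_{\mathrm{vs}}(m,n)$ be the corresponding number for those BMW groups that have a simple subgroup of index $4$. Our purpose is to give a simpler proof of the following theorem.

\begin{theoremA}[Lazarovich--Levcovitz--Margolis {\cite{LLM}}]\label{thm:main}
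There are constants $0<\alpha<\beta$ such that
\[(mn)^{\alpha mn}\le c_{\mathrm{vs}}(m,n)\le c(m,n)\le (mn)^{\beta mn}\]
whenever $m$ and $n$ are both large enough.
\end{theoremA}

The proof gives any $\alpha<\frac14$. In fact, both counts equal $\max(m,n)^{(1/2+o(1))mn}$ as $m,n\to\infty$; see Remark~\ref{rem:sharp}. The random model studied in the second part of \cite{LLM} is independent of Theorem~\ref{thm:main} and is not discussed here.

The difficulty lies in the lower bound. Its proof in \cite{LLM} has three substantial inputs: the normal subgroup theorem of Burger--Mozes \cite{BM2}; a rigidity theorem of Burger--Mozes--Zimmer \cite{BMZ}, which rests on Monod--Shalom superrigidity \cite{MS}; and a virtually simple group of degree $(4,5)$ that Radu \cite{Radu} found with the aid of a computer. We use none of these. We assume only the standard description of BMW groups by presentations, and textbook facts on trees, symmetric groups and amenability.

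The usual route to simplicity, from \cite{BM2} up to the recent \cite{AL}, shows that every proper quotient is amenable and has property~(T), hence is finite, and then rules out finite quotients. Our main observation is that amenability is enough. A normal subgroup with amenable quotient meets every non-abelian free subgroup. We build groups containing a free subgroup in which every non-trivial element normally generates a subgroup of index $4$. Amenability has a direct proof by a random walk, and the same walk gives the rigidity needed for counting.

\subsection*{Relation to earlier work}
From \cite{LLM} we keep structure sets, the use of triples of involutions to produce symmetric local actions, and the plan of the count: prescribe a few relations that force simplicity, choose the others freely, and bound the repetitions. The doubling in \S\ref{sec:count} is Wise's idea \cite{Wise}; see also Bondarenko--Kivva \cite{BK}. The group we double is a quaternionic lattice of the kind used in \cite{BM2,GM}, written in terms of reflections. The freeness argument for these reflections goes back to \'Swierczkowski \cite{Sw}. Lemma~\ref{lem:dense} is a variant of arguments in \cite[\S3]{BM1}. Propositions~\ref{prop:amenable} and~\ref{prop:tree} are elementary counterparts of the amenability half of the normal subgroup theorem and of superrigidity. The use of stationary measures for such purposes originates with Furstenberg, and is central to the normal subgroup theorem of Bader--Shalom \cite{BS}. Deducing amenability from the constancy of bounded harmonic functions is classical, see \cite{KV}.

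\subsection*{Outline}
In \S\ref{sec:bmw} we set up notation and study local actions. The random walk and its two applications occupy \S\ref{sec:walk}. In \S\ref{sec:upper} we bound the number of BMW groups and the number of repetitions. In \S\ref{sec:count} we construct the simple groups and prove Theorem~\ref{thm:main}.

\section{Involutive BMW groups}\label{sec:bmw}

\subsection{Structure sets}
Let $A$ and $B$ be disjoint sets of $m$ and $n$ letters. We picture $A\times B$ as a grid with rows $A$ and columns $B$.

\begin{definition}
A \emph{structure set} on $A\times B$ is a partition $S$ of $A\times B$ into \emph{rectangles} $\{a,a'\}\times\{b,b'\}$, where $a=a'$ and $b=b'$ are allowed. Its group is
\[\Gamma_S=\gen{A\sqcup B\mid s^2 \text{ for } s\in A\sqcup B,\ \ aba'b' \text{ for }\{a,a'\}\times\{b,b'\}\in S}.\]
\end{definition}

We use the following standard fact (see \cite[\S3.1]{Radu} or \cite[\S4]{Caprace}). The Cayley graph of $\Gamma=\Gamma_S$, with bigons collapsed, is the $1$-skeleton of a product $T_A\times T_B$ of regular trees of degrees $m$ and $n$. Edges in the two directions are labeled by $A$ and $B$ respectively, and the squares are labeled by the relators $aba'b'$. In particular, $\Gamma$ is a BMW group of degree $(m,n)$.

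Let $(o_A,o_B)$ be the identity vertex, and put
\[H=\gen{A},\qquad K=\gen{B}.\]
Both are free products of groups of order $2$. The group $H$ is the stabilizer of $o_B$ and is simply transitive on the vertices of $T_A$, and symmetrically for $K$. Each element of $\Gamma$ is uniquely a product $hk$, and uniquely a product $kh$, with $h\in H$ and $k\in K$. Let $H^+\le H$ and $K^+\le K$ consist of the elements of even length. Counting the letters of $A$ and of $B$ modulo $2$ maps $\Gamma$ onto $(\bbZ/2)^2$, with kernel
\[G=\Gamma^+=H^+K^+=K^+H^+.\]
This subgroup has index $4$ and acts on each tree without inversions. The notation $\Gamma,G,H,K$ is kept throughout.

\subsection{Local actions}
A rectangle of $S$ gives the rewriting rule $ab=b'a'$. So if we identify $b\in B$ with the neighbor $bo_B$ of $o_B$, then $a$ sends $b$ to $b'$. The resulting image of $H$ in $\Sym(B)$, and likewise the image of $K$ in $\Sym(A)$, are the \emph{local actions} of $\Gamma$. For $h\in H$ and a word $w\in B^r$, not necessarily reduced, repeated rewriting gives
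\begin{equation}\label{eq:rewrite}
hw=w'h_w,\qquad w'\in B^r,\quad h_w\in H,\quad |h_w|=|h|.
\end{equation}
For fixed $h$, the map $w\mapsto w'$ is a permutation of $B^r$. Indeed, for $r=1$ it is the local action of $h$, and the general case follows by induction.

We say that $\Gamma$ has \emph{full local actions} if $m,n\ge6$ and the local actions are $\Sym(A)$ and $\Sym(B)$. In that case, for every vertex $y$ of either tree, the stabilizer $G_y$ induces at least the alternating group on the neighbors of $y$, because $[\Gamma_y:G_y]=2$.

\begin{lemma}\label{lem:dense}
Suppose that $\Gamma$ has full local actions and that $H$ has infinite image in $\Aut(T_B)$. Then $G=NH^+=NK^+$ for every non-trivial normal subgroup $N$ of $G$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{$H^+$ is transitive on every sphere about $o_B$.}

This holds for radius $1$; assume it for radius $r\ge 1$. Let $G_y^{[r]}\le G$ be the pointwise stabilizer of the $r$-ball about $y\in T_B$. If $G_y^{[r]}=G_y^{[r+1]}$ held for $y=o_B$, it would hold for all $y$, by conjugation in $\Gamma$. Then $G_{o_B}^{[r]}$, which has finite index in $H$, would fix all of $T_B$, contrary to assumption. So there is a geodesic $o_B=y_0,y_1,\dots,y_r$ such that $G_{y_0}^{[r]}$ acts non-trivially on the set $Y$ of neighbors of $y_r$ other than $y_{r-1}$. Now
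\[G_{y_0}^{[r]}\lhd G_{y_1}^{[r-1]}\lhd\dots\lhd G_{y_{r-1}}^{[1]}\lhd G_{y_{r-1}}\cap G_{y_r},\]
and the last group induces $\Alt(Y)$ or $\Sym(Y)$. As $|Y|\ge5$, their non-trivial subnormal subgroups are transitive. Thus $Y$ lies in one $H^+$-orbit, and hence so does the sphere of radius $r+1$.

\textbf{Step 2:} \emph{If $N\lhd G$ is not contained in $H^+$, then $NH^+=G$.}

Since $G=K^+H^+$, the subgroup $NH^+$ contains some $k\in K^+\setminus\{1\}$. It then contains $H^+kH^+$, and so, by Step 1, all elements of $K$ of length $|k|$. Given $b,b'\in B$, choose reduced words $wb$ and $wb'$ of this length. Then $bb'=(wb)^{-1}(wb')\in NH^+$. Hence $K^+\le NH^+$.

\textbf{Step 3:} \emph{Conclusion.}

The kernel of the action of $G$ on $T_A$ lies in $K^+$. If it were non-trivial, Step 2 would force it to equal $K^+$, but $K^+$ moves the neighbors of $o_A$. So $G$ is faithful on $T_A$. In particular $K$ has infinite image in $\Aut(T_A)$, so everything proved so far also holds with $A$ and $B$ exchanged. Finally, a normal subgroup of $G$ contained in $H^+$ fixes all vertices at even distance from $o_B$, hence all of $T_B$, and so is trivial. The same goes for $K^+$, and the lemma follows from Step 2.
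\end{proof}

\section{A random walk on BMW groups}\label{sec:walk}

In this section $S$ is any structure set. Let $\mu_j$ be the law of a product of $2j$ independent, uniformly chosen letters of $B$. Fix a weak-$*$ cluster point $M\in\ell^\infty(G)^*$ of the averages $\frac1k(\mu_0+\dots+\mu_{k-1})$ as $k\to\infty$. It is a mean, that is, a finitely additive probability measure defined on all subsets of $G$. Since $\mu_i*\mu_j=\mu_{i+j}$, every bounded $\varphi\colon G\to\bbR$ and every $j$ satisfy
\begin{equation}\label{eq:stationary}
\sum_v\mu_j(v)\int\varphi(vx)\dM=\int\varphi(x)\dM=\sum_v\mu_j(v)\int\varphi(xv)\dM.
\end{equation}

By \eqref{eq:rewrite}, the walks started at $1$ and at $h\in H^+$ can be coupled so as to stay at a constant distance. We use this in the following form.

\begin{lemma}\label{lem:walk}
Let $\varphi\colon G\to\bbR$ be bounded. If $\int|\varphi(xv)-\varphi(x)|\dM=0$ for all $v\in H^+$, then $\int\varphi(hx)\dM=\int\varphi(x)\dM$ for all $h\in H^+$.
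\end{lemma}

\begin{proof}
As $w\mapsto w'$ permutes $B^{2j}$, we have
\[\sum_{w\in B^{2j}}\bigl(\varphi(hw)-\varphi(w)\bigr)=\sum_{w\in B^{2j}}\bigl(\varphi(w'h_w)-\varphi(w')\bigr).\]
Therefore
\[\Bigl|\int\bigl(\varphi(hx)-\varphi(x)\bigr)\,d\mu_j(x)\Bigr|\le\sum_{v\in H^+,\ |v|=|h|}\int|\varphi(xv)-\varphi(x)|\,d\mu_j(x).\]
The sum is finite, so this inequality passes to the averages and then to $M$.
\end{proof}

\subsection{Amenable quotients}

\begin{proposition}\label{prop:amenable}
If $N\lhd G$ and $G=NH^+=NK^+$, then $G/N$ is amenable.
\end{proposition}

\begin{proof}
We show that the image of $M$ on $G/N$ is left-invariant. Let $\varphi$ be a bounded function on $G$ that factors through $G/N$, and put $f(g)=\int\varphi(gx)\dM$. Then $f$ is also bounded and factors through $G/N$. As $G=NH^+$, it suffices to prove that $f(h)=f(1)$ for $h\in H^+$.

By the first equality in \eqref{eq:stationary}, $f$ is harmonic: $\sum_v\mu_j(v)f(gv)=f(g)$ for all $g$ and $j$. It follows that $\int f(gx)\dM=f(g)$, and that
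\[\sum_v\mu_j(v)\bigl(f(xv)-f(x)\bigr)^2=\sum_v\mu_j(v)f(xv)^2-f(x)^2.\]
By the second equality in \eqref{eq:stationary}, the right-hand side has $M$-integral zero. Each $v\in K^+$ lies in the support of some $\mu_j$, so Cauchy--Schwarz gives
\[\int|f(xv)-f(x)|\dM=0\]
for all $v\in K^+$. Since $G=NK^+$, the same holds for all $v\in G$. By Lemma~\ref{lem:walk},
\[f(h)=\int f(hx)\dM=\int f(x)\dM=f(1).\qedhere\]
\end{proof}

\subsection{Actions on trees}
Recall from \cite[Chapter I]{Serre} that a finitely generated group acting on a tree without inversions fixes a vertex if it has a finite orbit, and also if it has no hyperbolic element. A \emph{half-tree} is the vertex set of one of the two components left by deleting an edge.

\begin{proposition}\label{prop:tree}
Let $G$ act without inversions on a regular tree $T$ of finite degree at least $3$. Suppose that the stabilizer of each vertex is transitive on its neighbors. Then $H^+$ or $K^+$ fixes a vertex of $T$.
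\end{proposition}

\begin{proof}
Suppose that neither does. Fix a vertex $z$, and define a mean on the vertices of $T$ by $\nu(D)=M\{x\in G\mid xz\in D\}$.

Finite sets are $\nu$-null. Otherwise the summable function $y\mapsto\nu\{y\}$ would attain a positive maximum on a finite set. Since $\nu\{y\}=\sum_v\mu_1(v)\nu\{v^{-1}y\}$ by \eqref{eq:stationary}, this set would be $K^+$-invariant, and $K^+$ would fix a vertex.

Let $D$ be a half-tree and put $\varphi(x)=1_D(xz)$. If $\varphi(xv)\ne\varphi(x)$, then $xz$ lies within distance $d(z,vz)$ of the edge that defines $D$. For fixed $v$, this confines $xz$ to a finite set. So Lemma~\ref{lem:walk} applies, and $\nu(hD)=\nu(D)$ for all $h\in H^+$.

Choose a hyperbolic element $h\in H^+$, with axis $\ell$. A half-tree disjoint from $\ell$ has pairwise disjoint translates under the powers of $h$, so it is $\nu$-null. The same is true with $g\ell$ in place of $\ell$, for any $g\in G$. Indeed, $ghg^{-1}$ fixes a vertex of the locally finite tree $T_B$, so it has a non-trivial power in $H^+$.

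Now take adjacent vertices $y\notin\ell$ and $y'\in\ell$, and let $g$ fix $y$ and move $y'$. The edge $yy'$ separates $\ell$ from $g\ell$. Both of its half-trees are therefore null, which is absurd.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{The number of BMW groups}\label{sec:all}
Consider an arbitrary BMW group of degree $(m,n)$. Let $A$ and $B$ be the sets of elements that move a base vertex to a neighbor in the first and second direction, respectively. Both sets are closed under inversion, and the $1$-skeleton of $T_m\times T_n$ is the Cayley graph for $A\sqcup B$. The square complex $T_m\times T_n$ is simply connected. So the group is determined by the inversion maps on $A$ and $B$, together with one relation $aba'b'=1$ for each $(a,b)\in A\times B$. Consequently,
\begin{equation}\label{eq:upper}
c(m,n)\le m!\,n!\,(mn)^{mn}\le(mn)^{2mn}.
\end{equation}

\subsection{The number of repetitions}

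\begin{proposition}\label{prop:rigid}
Suppose that $\Gamma=\Gamma_S$ has full local actions. There are at most $(m+n)^{2(m+n)}$ structure sets $S'$ on $A\times B$ such that $\Gamma_{S'}$ has full local actions and $\Gamma_{S'}^+\cong\Gamma_S^+$.
\end{proposition}

\begin{proof}
Let $\theta\colon G\to\Gamma_{S'}^+$ be an isomorphism. Write $F=T_A\sqcup T_B$, and let $F'$ be the corresponding pair of trees for $S'$. Through $\theta$, the group $G$ acts on each tree of $F'$, and it acts freely on the vertices of their product. In each tree, one of $H^+$ and $K^+$ fixes a vertex, by Proposition~\ref{prop:tree}. Neither can do so in both. Thus $K^+$ fixes a vertex $x$ of one tree and $H^+$ fixes a vertex $y$ of the other. If $hk\in H^+K^+$ fixes $x$, then $h$ fixes $x$ and $y$, so $h=1$. Hence $K^+$ is the whole stabilizer of $x$, and likewise $H^+$ is that of $y$.

The stabilizers in $G$ of the vertices of $F$ are the $\Gamma$-conjugates of $H^+$ and $K^+$. Precomposing $\theta$ with conjugations by elements of $\Gamma$, we see that $\theta$ takes each of them to the stabilizer of a vertex of $F'$. The same reasoning applies to $\theta^{-1}$.

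These stabilizers determine the graph $F$. Indeed, let $x\ne y$ be vertices of $F$, and let $d$ be the degree of $x$. The index $[G_x:G_x\cap G_y]$ is the size of the orbit $G_x\cdot y$. It equals $d$ if $y$ is adjacent to $x$, is at least $d(d-1)$ if $y$ is elsewhere in the same tree, and is infinite if $y$ is in the other tree. So distinct vertices have distinct stabilizers, and the neighbors of $x$ are the vertices $y\neq x$ that minimize this index. The same holds in $F'$. Hence $\theta$ induces an equivariant isomorphism $F\to F'$, and so an equivariant isomorphism between the two products of trees, possibly exchanging the factors.

Pulling back the edge labels of the Cayley graph of $\Gamma_{S'}$ gives a $G$-invariant labeling of the edges of $T_A\times T_B$ by $A\sqcup B$. One recovers $S'$ by reading the labels around the squares. As $G$ has $2(m+n)$ orbits of edges, there are at most $(m+n)^{2(m+n)}$ such labelings.
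\end{proof}

\section{Counting simple lattices}\label{sec:count}

The aim of this section is to produce many structure sets $S$ with $\Gamma_S^+$ simple. We place two copies of one small structure set side by side, complete them arbitrarily, and surround the result by a frame.

\subsection{A group of reflections}

\begin{lemma}\label{lem:seed}
There is a structure set $S_0$ on a grid $A_0\times B_0$, with $|A_0|=4$ and $|B_0|=12$, such that in $\Gamma_{S_0}$ no non-trivial subgroup of $H_0=\gen{A_0}$ is normalized by $K_0=\gen{B_0}$.
\end{lemma}

\begin{proof}
Let $r_u\in O(3)$ be the reflection in the plane $u^\perp$. Let $A_0$ and $B_0$ consist of the $r_u$ with $u\in\bbZ^3$ of squared length $3$ and $11$, respectively. These vectors are $(\pm1,\pm1,\pm1)$ and the permutations of $(\pm3,\pm1,\pm1)$. To $a=r_u\in A_0$ and $b=r_v\in B_0$ we assign a rectangle $\{a,a'\}\times\{b,b'\}$, as follows.
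\begin{itemize}
\item Suppose $u\cdot v=\pm3$. Then $a(v)=v\mp2u$ is integral, so $aba\in B_0$. Put $a'=a$ and $b'=aba$.
\item Otherwise, let $\sigma$ change the sign of the coordinate in which $v$ has the entry $\pm3$. Put $a'=\sigma a\sigma$ and $b'=\sigma b\sigma$. The other two coordinates of $u$ and $v$ agree up to a common sign. So $\sigma$ acts as a reflection on the plane spanned by $u$ and $v$, and conjugates the rotation $ab$ to its inverse.
\end{itemize}
In either case, all pairs in the rectangle are assigned that same rectangle, and $aba'b'=1$ in $O(3)$. We obtain a structure set $S_0$ and a homomorphism $\rho\colon\Gamma_{S_0}\to O(3)$.

No non-trivial element of $H_0$ or $K_0$ is mapped to $\pm I$. To see this, let $r_{u_1}\cdots r_{u_k}$ be a non-empty reduced word in $A_0$ or in $B_0$, and let $p=3$ or $p=11$ accordingly. From $p\,r_u=pI-2uu^{\top}$ we get
\[p^k\,r_{u_1}\cdots r_{u_k}\equiv(-2)^k(u_1\cdot u_2)\cdots(u_{k-1}\cdot u_k)\,u_1u_k^{\top}\pmod p.\]
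Each $u_i\cdot u_{i+1}$ is odd and less than $p$ in absolute value, so the right-hand side is non-zero modulo $p$. Thus $r_{u_1}\cdots r_{u_k}$ is not an integer matrix.

Suppose that $h\ne1$ lies in a subgroup of $H_0$ normalized by $K_0$. For $w\in K_0$, comparing $hw=w(w^{-1}hw)$ with \eqref{eq:rewrite} shows that $w^{-1}hw\in H_0$ has length $|h|$. So $h$ has finitely many $K_0$-conjugates, and commutes with a finite-index subgroup of $K_0$. Since $\rho$ is injective on $K_0$, the centralizer of $\rho(h)$ contains a non-abelian free group. But one of $\pm\rho(h)$ is a non-trivial rotation. Its centralizer preserves the axis and is virtually abelian, a contradiction.
\end{proof}

\subsection{The frame}
Let $a$ be a row and let $\tau$ be an involution of a set $C$ of columns. To \emph{fill $\{a\}\times C$ by $\tau$} is to partition it into the rectangles $\{a\}\times\{b,\tau(b)\}$. Then $aba=\tau(b)$ for all $b\in C$, and the local action of each $b\in C$ fixes $a$. Columns are filled in the same way. Note that three involutions suffice to generate a finite symmetric group: on $\bbZ/k$, take $x\mapsto-x$, $x\mapsto1-x$ and the transposition $(0\;1)$.

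Let $\tilde B_0=\{\tilde b\mid b\in B_0\}$ be a disjoint copy of $B_0$. A \emph{core} is any structure set on a grid $A'\times B'$, with $A_0\subseteq A'$ and $B_0\sqcup\tilde B_0\subseteq B'$, that contains both $S_0$ and its copy on $A_0\times\tilde B_0$. Given a core, take four new sets $P_1,P_2,Q_1,Q_2$ of three letters each, and put
\[A=P_1\sqcup A'\sqcup P_2,\qquad B=Q_1\sqcup B'\sqcup Q_2.\]
The complement of $A'\times B'$ in $A\times B$ splits into the four blocks shown in Figure~\ref{fig:frame}. To \emph{frame} the core, do the following for $i=1,2$:
\begin{itemize}
\item fill the three rows of $P_i\times(B\setminus Q_i)$ by involutions generating $\Sym(B\setminus Q_i)$;
\item fill the three columns of $(A\setminus P_{3-i})\times Q_i$ by involutions generating $\Sym(A\setminus P_{3-i})$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \y in {3.2,3.4} \draw[gray] (0.6,\y)--(6,\y);
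\foreach \y in {0.2,0.4} \draw[gray] (0,\y)--(5.4,\y);
\foreach \x in {0.2,0.4} \draw[gray] (\x,0.6)--(\x,3.6);
\foreach \x in {5.6,5.8} \draw[gray] (\x,0)--(\x,3);
\draw[thick] (0.6,3) rectangle (6,3.6);
\draw[thick] (0,0) rectangle (5.4,0.6);
\draw[thick] (0,0.6) rectangle (0.6,3.6);
\draw[thick] (5.4,0) rectangle (6,3);
\draw (0.6,2.3) rectangle (2.1,3);
\draw (2.1,2.3) rectangle (3.6,3);
\node at (1.35,2.65) {$S_0$};
\node at (2.85,2.65) {$S_0$};
\node at (3,1.45) {arbitrary};
\node[left] at (0,3.3) {$P_1$};
\node[left] at (0,1.8) {$A'$};
\node[left] at (0,0.3) {$P_2$};
\node[above] at (0.3,3.6) {$Q_1$};
\node[above] at (3,3.6) {$B'$};
\node[above] at (5.7,3.6) {$Q_2$};
\end{tikzpicture}
\caption{A core inside its frame.}\label{fig:frame}
\end{figure}

\begin{theorem}\label{thm:simple}
Let $S$ be obtained by framing a core. Then $\Gamma=\Gamma_S$ has full local actions, and $G=\Gamma^+$ is simple.
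\end{theorem}

We need one more lemma about this group $\Gamma$. By uniqueness of the factorization $hk$, the natural map $\Gamma_{S_0}\to\Gamma$ is injective, so we regard $H_0$ and $K_0$ as subgroups of~$\Gamma$.

\begin{lemma}\label{lem:collapse}
If $N\lhd\Gamma$ and $N\cap H_0\ne1$, then $K^+\le N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seed}, there are $h\in N\cap H_0$ and $b\in B_0$ with $bhb\notin H_0$. Rewriting gives $hb=ch'$ with $h'\in H_0$ and $c\in B_0$, and necessarily $c\ne b$. The same rewriting in the copy of $S_0$ gives $h\tilde b=\tilde ch'$. So, modulo $N$,
\[cb\equiv h'\equiv\tilde c\,\tilde b.\]

Fix $i\in\{1,2\}$. Every permutation of $B\setminus Q_i$ is realized by conjugation by an element of $\gen{P_i}$. Transposing $b$ with a fifth letter $d\in B'\setminus\{b,c,\tilde b,\tilde c\}$ gives $cd\equiv\tilde c\,\tilde b$, and so $b\equiv d$. Conjugating again, we find that any two letters of $B\setminus Q_i$ are congruent. The sets $B\setminus Q_1$ and $B\setminus Q_2$ intersect and cover $B$. So all letters of $B$ are congruent, which means that $K^+\le N$.
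\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The local action of $\gen{P_i}$ fixes $Q_i$ pointwise and induces $\Sym(B\setminus Q_i)$. For $i=1,2$, these two groups generate $\Sym(B)$. In the same way, $Q_1$ and $Q_2$ give $\Sym(A)$. So the local actions are full.

The kernel of the action of $\Gamma$ on $T_B$ does not contain $K^+$, so it meets $H_0$ trivially by Lemma~\ref{lem:collapse}. Hence $H$ has infinite image in $\Aut(T_B)$.

Let $1\ne N\lhd G$. By Lemma~\ref{lem:dense}, we have $G=NH^+=NK^+$. By Proposition~\ref{prop:amenable}, $G/N$ is amenable. Let $N_0\lhd\Gamma$ be the intersection of the at most four $\Gamma$-conjugates of $N$. Then $G/N_0$ embeds in $(G/N)^4$, so it is amenable too. As $H_0\cap G$ is a non-abelian free group, it meets $N_0$ non-trivially. Lemma~\ref{lem:collapse} gives $K^+\le N_0\le N$, and therefore $N=NK^+=G$.
\end{proof}

\subsection{The count}

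\begin{proof}[Proof of Theorem~\ref{thm:main}]
The middle inequality is trivial, and \eqref{eq:upper} gives the last one with $\beta=2$. For the first, we may exchange the factors and assume that $30\le m\le n$.

Fix $A'$ and $B'$ with $|A'|=m-6$ and $|B'|=n-6$. In the four rows $A_0$, take the two copies of $S_0$ and make every remaining cell a singleton. Fill each of the other $m-10$ rows by an arbitrary involution of $B'$. With $t=\lfloor(n-6)/2\rfloor$, there are at least $t!$ such involutions, one for each bijection between two fixed disjoint $t$-element subsets. Framing these cores yields at least $(t!)^{m-10}$ structure sets $S$ on one $m\times n$ grid. By Theorem~\ref{thm:simple}, each $\Gamma_S$ has full local actions and a simple subgroup $\Gamma_S^+$ of index $4$.

Being infinite and simple, $\Gamma_S^+$ is the smallest finite-index subgroup of $\Gamma_S$. So if $\Gamma_S$ and $\Gamma_{S'}$ are commensurable, then $\Gamma_S^+\cong\Gamma_{S'}^+$. By Proposition~\ref{prop:rigid} and the inequality $t!\ge(t/e)^t$,
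\begin{equation}\label{eq:lower}
c_{\mathrm{vs}}(m,n)\ge\frac{(t!)^{m-10}}{(2n)^{4n}}\ge n^{(1/2-o(1))mn}
\end{equation}
as $m\to\infty$, uniformly in $n\ge m$. Since $n\ge(mn)^{1/2}$, any $\alpha\in(0,\frac14)$ will do.
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent in \eqref{eq:lower} is optimal, even for $c(m,n)$. Let $m\le n$, and fix the inversion maps in \S\ref{sec:all}. A relation $aba'b'=1$ also supplies the relations for $(a',b')$, $(a^{-1},b'^{-1})$ and $(a'^{-1},b^{-1})$, and the sets of pairs so linked partition $A\times B$. Choose the relations one at a time, always for the first pair $(a,b)$ not yet covered. At most $4$ choices of $(a',b')$ satisfy both $a'\in\{a^{\pm1}\}$ and $b'\in\{b^{\pm1}\}$. At most $4n$ satisfy exactly one of these conditions, and each of those covers at least two pairs. The others number at most $n^2$, and each covers four pairs. For $\lambda=5\sqrt n$ we have $4\lambda^{-1}+4n\lambda^{-2}+n^2\lambda^{-4}\le1$. By induction, $k$ remaining pairs can therefore be covered in at most $\lambda^k$ ways. Hence
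\[c(m,n)\le m!\,n!\,(5\sqrt n)^{mn}=n^{(1/2+o(1))mn}.\]
\end{remark}

\end{document}
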